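\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rb}{\bar r}
\newcommand{\zb}{\bar z}
\newcommand{\wb}{\bar w}
\newcommand{\XK}{\mathcal{X}_K}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\supp}{supp}

\title{Sharp thresholds for the depletion of\\ vortex stretching by advection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In this paper, we determine how much advection is needed to prevent blowup by vortex stretching in axisymmetric, swirl-free flow. We multiply the advection term of the 3D vorticity equation by $a\in[0,1]$, so that $a=1$ is the Euler equation and $a=0$ is Miller's inviscid vortex stretching equation. For $a<\frac13$, every nontrivial pair of colliding vortex rings blows up in finite time. This is sharp: for $a\geq\frac13$, a generic pair with bounded vorticity exists for all time. We also prove that all swirl-free strong solutions are global if and only if $a\geq\frac23$.
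\end{abstract}

\section{Introduction}

The vorticity of an ideal incompressible fluid in $\R^3$ changes in two ways: it is carried along by the velocity, and it is stretched by the velocity gradient. To weigh these effects against each other, we consider the family
\begin{equation}\label{Model}
\partial_t\omega+aP_{df}\big((u\cdot\nabla)\omega\big)=P_{df}\big((\omega\cdot\nabla)u\big),
\qquad u=\nabla\times(-\Delta)^{-1}\omega,
\end{equation}
where $P_{df}$ is the Helmholtz projection and $0\leq a\leq1$. For an axisymmetric, swirl-free flow we have $\omega=\omega_\theta(r,z)e_\theta$. Both nonlinear terms are then divergence free, and \eqref{Model} becomes
\begin{equation}\label{ModelAS}
\partial_t\omega_\theta+a(u\cdot\nabla)\omega_\theta=\frac{u_r}{r}\omega_\theta .
\end{equation}

The two ends of this family behave in opposite ways. The case $a=1$ is the Euler equation, whose smooth swirl-free solutions are global \cite{UY,Danchin}. The case $a=0$ is the inviscid vortex stretching equation. For this equation, Miller \cite{Miller} proved blowup for all nonzero data in $H^s$, $s>\frac32$, that are compactly supported away from $r=0$ and $z=0$ and are \emph{anti-parallel}, meaning that $\omega_\theta$ is odd in $z$ and $\omega_\theta\leq0$ for $z\geq0$. Such data describe two vortex rings in head-on collision. We will locate the transition between these two behaviours.

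Fix a closed rectangle $K$ in the open quadrant $\{r>0,z>0\}$. Let $\XK$ be the set of anti-parallel vorticities with $0\leq-\omega_\theta\leq\mathbf 1_K$ in that quadrant, equipped with the $L^1$ metric. Multiplying the data by a positive constant only rescales time, so the sets $\XK$ cover all of Miller's data, as well as vortex patches. For $a>0$, each element of $\XK$ generates a unique solution with bounded, compactly supported vorticity on a maximal interval $[0,T_{max})$. If the data lie in $H^s$, $s>\frac32$, this is the strong solution, and it has the same lifespan.

Our first result is that all of these solutions blow up if less than one third of the advection is present.

\begin{theorem}\label{BlowupThm}
Let $0<a<\frac13$ and $m>0$. There is a constant $C(a,K,m)<+\infty$ such that for every $\omega^0\in\XK$ with $\|\omega^0\|_{L^1}\geq m$, the solution of \eqref{ModelAS} satisfies
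\[
T_{max}\leq C(a,K,m),\qquad\int_0^{T_{max}}\|\omega(\cdot,t)\|_{L^\infty}\diff t=+\infty .
\]
\end{theorem}

From one third onwards, blowup is the exception.

\begin{theorem}\label{GenericThm}
Let $\frac13\leq a\leq1$. The data with $T_{max}=+\infty$ form a dense $G_\delta$ subset of $\XK$. Moreover, for every $T<+\infty$, the smooth data with $T_{max}>T$ are dense in $\XK$.
\end{theorem}

In particular, the lifespan bound in Theorem \ref{BlowupThm} fails for every $a\geq\frac13$, even among smooth data. To exclude blowup altogether takes exactly twice as much advection. Let $H^s_*$ be the space of vector fields in $H^s(\R^3)$ of the form $\omega_\theta(r,z)e_\theta$.

\begin{theorem}\label{StrongThm}
Let $0\leq a\leq 1$.
\begin{enumerate}
\item[(i)] If $a\geq\frac23$, then for all $s>\frac32$ and all $\omega^0\in H^s_*$, the strong solution of \eqref{ModelAS} is global.
\item[(ii)] If $a<\frac23$, then there are $s>\frac32$ and a compactly supported, anti-parallel $\omega^0\in H^s_*$ whose strong solution blows up in finite time.
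\end{enumerate}
\end{theorem}

\subsection{Discussion of results}

The family \eqref{Model} is the three dimensional counterpart of the family of Okamoto, Sakajo, and Wunsch \cite{OSW}, which joins the one dimensional models of Constantin--Lax--Majda \cite{CLM} and De Gregorio \cite{DeGregorio}. In that setting, Elgindi and Jeong \cite{ElgindiJeong} showed that blowup survives a small amount of advection, and that low regularity has the effect of weakening advection. Weak advection has also been studied in one dimensional models of flow with swirl \cite{HouWang,HouQinWang}. The three dimensional models in \cite{HouLei,HouLiuWang} change the advection of $\frac{\omega_\theta}{r}$ instead of $\omega_\theta$, which for swirl-free flows only rescales time. We know of no earlier result on \eqref{Model} with $0<a<1$.

For the Euler equation, blowup from smooth data has recently been announced outside of the swirl-free class \cite{OpenAI,ABC}. Within this class, Elgindi \cite{Elgindi} constructed singularities with $C^\alpha$ vorticity for small $\alpha$, and the sharp range $\alpha<\frac13$ has now been reached \cite{Shkoller,Chen,SWZZ,BangCheskidov}. Those singularities form on the axis, from rough data. The blowup in Theorem \ref{BlowupThm} is of a different kind: it needs only a sign condition, and it happens because vorticity reaches $r=+\infty$ in finite time. When $a=1$, the rings expand without bound \cite{ChoiJeong,GMT,EgamberganovYao,CaoFanQin}, but the vorticity grows no faster than $t^{4/3}$ \cite{LimJeong}.

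Both thresholds can be guessed from the fact that $\omega_\theta/r^k$ is transported, where $k=\frac1a$. A unit volume of vorticity spread into a disk of radius $R$ has circulation $R^{k-1}$. It expands at speed $R^{k-2}$, and so it escapes in finite time if $k>3$. Next, consider drawing a ring out into a tube which is $\lambda$ times thinner. This divides its vorticity by $\lambda^k$ and multiplies its $H^s$ norm by about $\lambda^{s-k}$. An intense ring can therefore be stored cheaply in $H^s$, for some $s>\frac32$, if $k>\frac32$.

The main difficulty is that for $0<a<1$ we have neither a fixed support, as when $a=0$, nor conservation of energy, as when $a=1$. We use symmetrized moments of the vorticity, a method which goes back to \cite{ISG} and was applied to colliding rings in \cite{ChoiJeong,Miller}. In particular, Choi and Jeong \cite{ChoiJeong} showed that the vertical moment decreases for the Euler equation. We find that a weighted vertical moment decreases for all $0<a\leq 1$, and that its rate of decrease controls every unfavourable term in the evolution of a low order radial moment. A combination of the two then satisfies a Riccati inequality, similar to those used for nonlocal transport in \cite{CCF}.

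For Theorem \ref{GenericThm}, we show that only a small volume of fluid can travel far, and we remove that fluid from the data by a fixed point argument. Part (i) of Theorem \ref{StrongThm} adapts the bounds on $\frac{u_r}{r}$ in \cite{Danchin,Miller4D}. Part (ii) follows the strategy of C\'ordoba, Mart\'inez-Zoroa, and Zheng \cite{CMZ}, who evolve nested, well separated rings backwards from the blowup time.

\begin{remark}
The global solutions in Theorem \ref{GenericThm} are only known to have bounded vorticity at each time. For $\frac13\leq a<\frac23$, the data in Theorem \ref{StrongThm} are not smooth at the origin. Whether $C^\infty$ data can blow up in this intermediate range remains open.
\end{remark}

\subsection{Organization}

Section \ref{SectionDefinitions} fixes notation and collects properties of the Biot--Savart law, and section \ref{SectionLWP} records the local theory. Theorems \ref{BlowupThm}, \ref{GenericThm}, and \ref{StrongThm} are proved in sections \ref{SectionBlowup}, \ref{SectionGeneric}, and \ref{SectionStrong}, respectively.

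\section{Definitions, notation, and key lemmas}\label{SectionDefinitions}

For $a>0$, we set $k=\frac1a$ and $w=-\omega_\theta$, and we take $at$ as the time variable. Then \eqref{ModelAS} reads
\begin{equation}\label{Transport}
(\partial_t+u\cdot\nabla)\xi=0,\qquad w=r^k\xi .
\end{equation}
We write $x=(r,z)$ for points of the half plane $\Pi=\{r>0\}$, and $X$ for points of $\R^3$. Unless stated otherwise, integrals are over $\Pi_+=\{r,z>0\}$ with respect to $\diff x=\diff r\diff z$. The flow preserves the measure $\nu$ and transports the measure $\mu$, where
\[
\diff\nu=r\diff x,\qquad\diff\mu=\xi\diff\nu=r^{1-k}w\diff x .
\]

\begin{definition}
A bar denotes evaluation at a second point $\bar x=(\rb,\zb)$. We let $r_<=\min(r,\rb)$, $r_>=\max(r,\rb)$, $\zeta_\pm=z\pm\zb$, and
\[
d^2=(r-\rb)^2+\zeta_-^2,\qquad\sigma^2=r^2+\rb^2+\zeta_-^2,\qquad q=r^2+\rb^2-2r\rb\cos\phi .
\]
We write $\av{F}=\frac1{4\pi}\int_{-\pi}^{\pi}F\diff\phi$, and we define
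\begin{gather*}
H(\zeta)=r\rb\zeta\av{(q+\zeta^2)^{-\frac32}\cos\phi},\qquad g_\pm=(q+\zeta_\pm^2)^{-\frac32},\\
G=g_--g_+,\qquad L=(q+\zeta_-^2)^{-\frac12}-(q+\zeta_+^2)^{-\frac12},\\
D=\av{qG},\qquad J=\av{G\cos\phi},\qquad A=\av{qG\cos\phi},\qquad B=\av{(2L-qG)\cos\phi}.
\end{gather*}
\end{definition}

The kernels $D,J,A,B$ are symmetric in $x$ and $\bar x$. On $\Pi_+\times\Pi_+$ we have $G\geq0$, and so $A\leq D$. In cylindrical coordinates the Biot--Savart law gives $ru_r=-\int_\Pi H(\zeta_-)\wb\diff\bar x$. When $w$ is odd in $z$, it gives
\begin{equation}\label{BS}
u_r=\frac1r\int\big(H(\zeta_+)-H(\zeta_-)\big)\wb\diff\bar x,\qquad
u_z=-\int\rb\av{(\rb-r\cos\phi)G}\wb\diff\bar x .
\end{equation}

\begin{lemma}\label{KernelLemma}
For $\zeta\neq0$,
\begin{equation}\label{Hsize}
\frac{H(\zeta)}{\zeta}\approx\frac{r^2\rb^2}{\big((r-\rb)^2+\zeta^2\big)\big(r^2+\rb^2+\zeta^2\big)^{\frac32}} .
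\end{equation}
In particular, $|H(\zeta)|\lesssim r^2\rb^2/(d\sigma^3)$ if $|\zeta|\geq|\zeta_-|$. For $x,\bar x\in\Pi_+$,
\begin{equation}\label{JABsize}
0\leq J\leq\frac{5r_<}{r_>}\frac{D}{d^2},\qquad J\lesssim\frac{r\rb}{d^2\sigma^3},\qquad|A|+|B|\lesssim\frac{r\rb\zeta_+}{d\sigma^3}.
\end{equation}
If in addition $r\lesssim d$, then the kernels of $u_r$ and $u_z$ in \eqref{BS} are $O(\rb^2\zb/d^4)$.
\end{lemma}

\begin{proof}
We will use two facts:
\begin{equation}\label{Angular}
\av{F(q)\cos\phi}=-2r\rb\av{F'(q)\sin^2\phi},\qquad
\av{(q+\zeta_-^2)^{-\gamma}\sin^2\phi}\approx\frac{d^{3-2\gamma}}{\sigma^3}\quad\text{for }\gamma>\tfrac32 .
\end{equation}
The first is an integration by parts. For the second, observe that $q+\zeta_-^2\approx d^2+\sigma^2\phi^2$ and $d\leq\sigma$, and rescale $\phi$ by $d/\sigma$. Together they give $H(\zeta)=3r^2\rb^2\zeta\av{(q+\zeta^2)^{-5/2}\sin^2\phi}$ and \eqref{Hsize}.

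Writing $G=\frac32\int_{\zeta_-^2}^{\zeta_+^2}(q+t)^{-5/2}\diff t$, we see that
\[
0\leq-\partial_qG\leq\min\left(\frac{5G}{2d^2},\ \frac32(q+\zeta_-^2)^{-\frac52}\right).
\]
Because $r_>^2\sin^2\phi\leq q$, both bounds on $J$ follow from \eqref{Angular}. The mean value theorem on $[|\zeta_-|,\zeta_+]$ gives $|\partial_q(qG)|+|\partial_qL|\lesssim\zeta_+(q+\zeta_-^2)^{-2}$, and the bound on $A$ and $B$ follows as well.

The interval $[|\zeta_-|,\zeta_+]$ has length at most $2\zb$, so we also have $G\lesssim\zb/d^4$ and $J\lesssim r\rb\zb/d^6$. Finally, $|H(\zeta_+)-H(\zeta_-)|\lesssim r^2\rb^2\zb/d^5$. This follows from the mean value theorem if $z\geq\zb$, and from $|\zeta_\pm|\leq2\zb$ otherwise. These three bounds prove the last claim.
\end{proof}

\begin{lemma}\label{EnergyLemma}
If $w$ is bounded, compactly supported, and odd in $z$, then
\[
\int u_r^2\diff\nu=\frac12\iint r\rb A\,w\wb,\qquad\int u_z^2\diff\nu=\frac12\iint r\rb B\,w\wb .
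\]
\end{lemma}

\begin{proof}
The potential $(-\Delta)^{-1}\omega$ is horizontal and divergence free, so
\[
\|u_r\|_{L^2}^2=\big(\omega,-\partial_3^2\Delta^{-2}\omega\big)_{L^2},\qquad\|u\|_{L^2}^2=\big(\omega,(-\Delta)^{-1}\omega\big)_{L^2}.
\]
These two operators have convolution kernels $\frac{X_1^2+X_2^2}{8\pi|X|^3}$ and $\frac1{4\pi|X|}$. The result follows by passing to cylindrical coordinates and using oddness.
\end{proof}

The next lemma says that anti-parallel vorticity descends on average, with respect to any weight that favours the inner rings.

\begin{lemma}\label{DescentLemma}
Let $\omega$ be anti-parallel, with $w$ bounded and compactly supported in $\Pi_+$. If $p(r)\geq0$ is nonincreasing, then
\[
\int pu_zw\leq-\frac14\iint(p+\bar p)D\,w\wb .
\]
\end{lemma}

\begin{proof}
We insert \eqref{BS}, symmetrize in $x$ and $\bar x$, and use the identity
\[
p\rb(\rb-r\cos\phi)+\bar pr(r-\rb\cos\phi)=\tfrac12(p+\bar p)q+\tfrac12(p-\bar p)(\rb^2-r^2).
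\]
The last term is nonnegative, and so is $Gw\wb$.
\end{proof}

\section{Local wellposedness}\label{SectionLWP}

The classical local theory does not depend on the coefficient of the stretching term. We record the two versions that we need, together with the estimates on which they rest.

\begin{proposition}\label{StrongLWP}
Let $k\geq1$, $s>\frac32$, and $\omega^0\in H^s_*$. Then \eqref{Transport} has a unique maximal solution $\omega\in C([0,T_{max});H^s_*)$. If $T_{max}<+\infty$, then $\int_0^{T_{max}}\|\omega\|_{L^\infty}\diff t=+\infty$.
\end{proposition}

\begin{proof}
In vector form, the equation is $\partial_t\omega+(u\cdot\nabla)\omega=k(\omega\cdot\nabla)u$. The product and commutator estimates of Kato and Ponce \cite{KatoPonce} give
\[
\tfrac{\diff}{\diff t}\|\omega\|_{H^s}\lesssim\|\nabla u\|_{L^\infty}\|\omega\|_{H^s}.
\]
Since $\|u\|_{L^6}\lesssim\|\omega\|_{L^2}$ and $\|\nabla\omega\|_{L^3}\lesssim\|\omega\|_{H^s}$, any two solutions satisfy
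\[
\tfrac{\diff}{\diff t}\|\omega-\tilde\omega\|_{L^2}\lesssim\big(\|\omega\|_{H^s}+\|\tilde\omega\|_{H^s}\big)\|\omega-\tilde\omega\|_{L^2}.
\]
Existence and uniqueness follow by the usual iteration, which preserves $H^s_*$. The blowup criterion follows as in \cite{BKM}, from $\|\nabla u\|_{L^\infty}\lesssim1+\|\omega\|_{L^2}+\|\omega\|_{L^\infty}\log(e+\|\omega\|_{H^s})$ and $\frac{\diff}{\diff t}\|\omega\|_{L^2}\leq k\|\omega\|_{L^\infty}\|\omega\|_{L^2}$.
\end{proof}

For $\rho>0$, the \emph{$\rho$-truncated equation} is \eqref{Transport} with $w=\min(r,\rho)^k\xi$ in place of $w=r^k\xi$.

\begin{proposition}\label{TruncatedLWP}
Let $k\geq1$, and let $\xi^0$ be axisymmetric, bounded, and compactly supported. The $\rho$-truncated equation has a unique global solution $\xi=\xi^0\circ\Phi_t^{-1}$, where $\Phi_t$ is the flow of $u$. Suppose $\xi^0_n\to\xi^0$ weak-$*$ in $L^\infty$, with supports in a fixed compact set. Then the flows converge locally uniformly in space and time.
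\end{proposition}

\begin{proof}
The field $\min(r,\rho)^ke_\theta$ is bounded and Lipschitz. Therefore
\[
u(X,t)=\int_{\R^3}\mathcal K\big(X,\Phi_t(\bar X)\big)\xi^0(\bar X)\diff\bar X,
\]
where $|\mathcal K(X,\bar X)|\lesssim|X-\bar X|^{-2}$ and $|\nabla\mathcal K(X,\bar X)|\lesssim|X-\bar X|^{-2}+|X-\bar X|^{-3}$. These are the bounds used in Yudovich's theory. For any volume preserving $\Phi_t$, the velocity is bounded and log-Lipschitz, with constants depending only on $k$, $\rho$, $\|\xi^0\|_{L^\infty}$, and the volume of the support. If $\delta$ is the distance in $L^1(\supp\xi^0)$ between the flows of two solutions, then $\delta'\lesssim\delta\log(e+1/\delta)$. Osgood's lemma gives uniqueness, and the same estimate gives convergence of the iteration; see \cite[section 2.3]{MP}.

The flows for $\xi_n^0$ and their inverses are equicontinuous. Along any subsequence on which they converge, $\xi_n(t)$ converges weak-$*$ and the velocities converge pointwise. The limit is then a solution with data $\xi^0$, and uniqueness gives convergence of the whole sequence.
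\end{proof}

\begin{definition}
Let $\omega^0\in\XK$ and $\xi^0=w^0/r^k$. If the $\rho$-truncated solution is supported in $\{r\leq\rho\}$ for $0\leq t\leq T$, we call it the solution of \eqref{Transport} on $[0,T]$. We let $T_{max}$ be the supremum of the times $T$ for which this holds for some $\rho$.
\end{definition}

\begin{remark}\label{LWPRemark}
By uniqueness, the solution does not depend on $\rho$. By increasing $\rho$, any solution on $[0,T]$ extends beyond $T$. The flow preserves the axis and the plane $z=0$, so the solution stays anti-parallel, with $w$ compactly supported in $\Pi_+$. We will use three further consequences.
\begin{enumerate}
\item[(a)] If $T_{max}<+\infty$, the support leaves every cylinder. The support has constant volume, so $\|u\|_{L^\infty}\lesssim\|\omega\|_{L^\infty}$, and hence $\int_0^{T_{max}}\|\omega\|_{L^\infty}\diff t=+\infty$.
\item[(b)] Strong solutions have bounded velocity. By Proposition \ref{StrongLWP}, the two notions of solution and of lifespan therefore agree on $\XK\cap H^s$.
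\item[(c)] The set $\{T_{max}>T\}$ is open in $\XK$. To see this, choose $\rho$ with $\Phi_t(K)\subset\{r<\rho\}$ for $t\leq T$, and apply Proposition \ref{TruncatedLWP}.
\end{enumerate}
\end{remark}

\section{Blowup with less than one third of the advection}\label{SectionBlowup}

In this section $\omega^0\in\XK$. For $0<\epsilon\leq1$, we define the moments
\[
Z(t)=\int z\diff\mu,\qquad Q(t)=\int(1+r)^\epsilon\diff\mu .
\]
The moment $Q$ need not be monotone, because a ring pulls inwards on the vorticity above it. The key point is that this loss is paid for by the decrease of $Z$.

\begin{proposition}\label{MomentProp}
Let $k\geq1$ and $h(r)=\epsilon(1+r)^{\epsilon-1}r^{-k}$. For $0<t<T_{max}$, we have $Z'\leq0$ and
\begin{equation}\label{MomentIneq}
Q'-5(k+1)Z'\geq\iint\min(h,\bar h)H(\zeta_+)\,w\wb .
\end{equation}
\end{proposition}

\begin{proof}
We have $Z'=\int r^{1-k}u_zw$, so Lemma \ref{DescentLemma} gives
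\begin{equation}\label{Zdecay}
-Z'\geq\frac14\iint r_<^{1-k}D\,w\wb\geq0 .
\end{equation}
Similarly, $Q'=\int h\,ru_rw$. Inserting \eqref{BS} and symmetrizing, we find
\begin{align*}
Q'&=\frac12\iint\Big((h+\bar h)H(\zeta_+)-(h-\bar h)H(\zeta_-)\Big)w\wb\\
&\geq\iint\min(h,\bar h)H(\zeta_+)\,w\wb-\frac12\iint|h-\bar h|\Big(H(|\zeta_-|)-H(\zeta_+)\Big)w\wb .
\end{align*}
Since $\zeta_+\geq|\zeta_-|$ and $\av{g_+\cos\phi}\geq0$, the first bound in \eqref{JABsize} shows that
\[
H(|\zeta_-|)-H(\zeta_+)\leq r\rb|\zeta_-|J\leq\frac{5r_<^2|\zeta_-|}{d^2}D .
\]
We also have $|h-\bar h|\leq(k+1)r_<^{-1-k}|r-\rb|$ and $|r-\rb||\zeta_-|\leq\frac12d^2$. The subtracted term is therefore at most $\frac54(k+1)\iint r_<^{1-k}D\,w\wb$, and \eqref{MomentIneq} follows from \eqref{Zdecay}.
\end{proof}

We now bound the right hand side of \eqref{MomentIneq} from below, one scale at a time. The bound must not degenerate as the vorticity approaches the plane $z=0$.

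\begin{lemma}\label{BoxLemma}
Fix $r_0,z_0>0$, and let $E_j=[2^jr_0,2^{j+1}r_0)\times(0,2^jz_0]$ for $j\geq0$. If $w\geq0$ on $\Pi_+$, then
\[
\iint_{E_j\times E_j}H(\zeta_+)\,w\wb\gtrsim\left(\int_{E_j}w\right)^2,
\]
with a constant depending only on $r_0$ and $z_0$.
\end{lemma}

\begin{proof}
Let $P_z(y)=\frac{z}{\pi(y^2+z^2)}$ be the Poisson kernel. By \eqref{Hsize} and the semigroup property, on $E_j\times E_j$ we have
\[
H(\zeta_+)\gtrsim2^jP_{z+\zb}(r-\rb)=2^j\int_\R P_z(y-r)P_{\zb}(y-\rb)\diff y .
\]
The double integral is therefore at least a constant times $2^j\|F\|_{L^2(\R)}^2$, where $F(y)=\int_{E_j}P_z(y-r)w\diff x$. Half of the mass of $P_z$ lies in $[-z,z]$. Thus $F$ has mass at least $\frac12\int_{E_j}w$ on an interval of length $2^j(r_0+2z_0)$, and the Cauchy--Schwarz inequality gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{BlowupThm}]
Here $k>3$, and we fix $0<\epsilon<\min(1,k-3)$. All constants will depend only on $k,K,m$. There are $m_0,C_0>0$ such that for all $t<T_{max}$,
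\[
m_0\leq\mu(\Pi_+)\leq C_0,\qquad\|\xi\|_{L^\infty}\leq C_0,\qquad Z(t)\leq Z(0)\leq C_0 .
\]
Let $z_0=4C_0/m_0$, and define $r_0$ by $2C_0z_0r_0^2=m_0$. Then each of the sets $\{z>z_0\}$ and $\{r<r_0,\ z\leq z_0\}$ has $\mu$-measure at most $m_0/4$. Consequently,
\[
W(t):=\sum_{j\geq0}2^{\epsilon j}\mu(E_j)\geq\frac{m_0}2 .
\]
Outside of $\bigcup_jE_j$ we have $r\leq r_0+2r_0z/z_0$, so this region contributes a bounded amount to $Q$. It follows that the corrected moment
\[
\widetilde Q(t)=Q(t)+5(k+1)\big(Z(0)-Z(t)\big)
\]
satisfies $m_0\leq\widetilde Q\lesssim1+W\lesssim W$.

On $E_j$ we have $h\gtrsim2^{(\epsilon-1-k)j}$, and $\int_{E_j}w\gtrsim2^{(k-1)j}\mu(E_j)$. The integrand in \eqref{MomentIneq} is nonnegative, so Lemma \ref{BoxLemma} and the Cauchy--Schwarz inequality give
\[
\widetilde Q'\gtrsim\sum_{j\geq0}2^{(k-3+\epsilon)j}\mu(E_j)^2\geq\Bigg(\sum_{j\geq0}2^{-(k-3-\epsilon)j}\Bigg)^{-1}W^2 .
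\]
The geometric series converges by our choice of $\epsilon$. Hence $\widetilde Q'\geq\kappa\widetilde Q^2$ for some $\kappa=\kappa(k,K,m)>0$. Since $\widetilde Q$ is finite on $[0,T_{max})$, we conclude that $T_{max}\leq\frac1{\kappa m_0}$. Remark \ref{LWPRemark}(a) gives the divergence of the vorticity.
\end{proof}

\section{Generic global existence}\label{SectionGeneric}

In this section $1\leq k\leq3$ and $\omega^0\in\XK$. Implicit constants depend only on $k$ and $K$. We take $p(r)=1$ if $k<3$, and $p(r)=1/\log(e+r)$ if $k=3$. We then define
\[
\alpha=\frac{(3-k)p-rp'}2,\qquad\beta=\frac{(k-1)p+rp'}2,\qquad f=\frac{\sqrt\alpha}r,\qquad\Psi(r)=\int_1^rf .
\]
For $k=3$, this gives $\alpha=\frac{rp^2}{2(e+r)}$. In both cases $p$ is nonincreasing, $r^2p$ is increasing, and
\begin{equation}\label{Weights}
\alpha,\beta\geq0,\qquad\alpha+\beta=p,\qquad|r\alpha'|+|r\beta'|\lesssim p,\qquad|f'|\lesssim r^{-2},\qquad\Psi(+\infty)=+\infty .
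\end{equation}

\begin{lemma}\label{SchurLemma}
For all $x\in\Pi_+$ and $t<T_{max}$, we have $\int(p+\bar p)\sigma^{-2}\wb\diff\bar x\lesssim p(r)$.
\end{lemma}

\begin{proof}
For $\rb\geq1$ we have $\wb\diff\bar x\leq\rb^2\diff\mu(\bar x)$, because $k\leq3$. The monotonicity of $p$ and $r^2p$ gives $(p+\bar p)\rb^2\leq2p\sigma^2$, so this region contributes at most $2p\,\mu(\Pi_+)$. For $\rb<1$ we have $\wb\lesssim\rb$. Integrating first in $\zb$, this region contributes at most a constant times $\int_0^1\frac{\rb}{r+\rb}\diff\rb\lesssim\frac1{1+r}\lesssim p$.
\end{proof}

The following estimate takes the place of conservation of energy.

\begin{proposition}\label{ImpulseProp}
Let $I(t)=\int pzw$, and let $\tilde u$ be the velocity given by \eqref{BS} with $fw$ in place of $w$. Then for $0<t<T_{max}$,
\begin{equation}\label{ImpulseIneq}
I'+\int\tilde u_r^2\diff\nu\lesssim I,\qquad\|fu_r-\tilde u_r\|_{L^\infty}\lesssim1 .
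\end{equation}
\end{proposition}

\begin{proof}
Since $I=\int pr^{k-1}z\diff\mu$, we have
\[
I'=\int pu_zw+\int2\beta z\frac{u_r}rw .
\]
By Lemma \ref{DescentLemma} and $A\leq D$, the first term is at most $-\frac14\iint(p+\bar p)A\,w\wb$. Let $c=\beta\rb/r$ and $\bar c=\bar\beta r/\rb$. After symmetrization, the second term is the integral of $w\wb$ against
\begin{multline*}
\av{\big((cz+\bar c\zb)\zeta_+g_+-(cz-\bar c\zb)\zeta_-g_-\big)\cos\phi}\\
=\frac{c+\bar c}2\av{(\zeta_+^2g_+-\zeta_-^2g_-)\cos\phi}-\frac{c-\bar c}2\zeta_+\zeta_-J .
\end{multline*}
Now $\zeta_+^2g_+-\zeta_-^2g_-=qG-L$, and $\av{(qG-L)\cos\phi}=\frac12(A-B)$. Therefore
\begin{equation}\label{Iprime}
I'\leq-\iint\left(\frac{p+\bar p-c-\bar c}4A+\frac{c+\bar c}4B+\frac{c-\bar c}2\zeta_+\zeta_-J\right)w\wb .
\end{equation}

By \eqref{Weights}, $|\alpha-\bar\alpha|+|\beta-\bar\beta|\lesssim(p+\bar p)|r-\rb|/r_>$. We also have $c-\beta=\beta(\rb-r)/r$, and similarly for $\bar c-\bar\beta$. The three coefficients in \eqref{Iprime} thus differ from $\frac12\sqrt{\alpha\bar\alpha}$, $\frac12\sqrt{\beta\bar\beta}$, and $0$, respectively, by
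\[
O\left((p+\bar p)\frac{|r-\rb|\,\sigma}{r\rb}\right).
\]
Using \eqref{JABsize} together with $|r-\rb|,|\zeta_-|\leq d$, we obtain
\[
I'\leq-\frac12\iint\sqrt{\alpha\bar\alpha}\,A\,w\wb-\frac12\iint\sqrt{\beta\bar\beta}\,B\,w\wb+C\iint\frac{(p+\bar p)(z+\zb)}{\sigma^2}w\wb .
\]
We apply Lemma \ref{EnergyLemma} to $\sqrt\alpha\,w/r$ and to $\sqrt\beta\,w/r$. It shows that the first term equals $-\int\tilde u_r^2\diff\nu$ and that the second is nonpositive. By symmetry and Lemma \ref{SchurLemma}, the third is $O(I)$. This proves the first estimate.

For the second, \eqref{Weights} gives $|f-\bar f|\lesssim|r-\rb|/(r\rb)$. By Lemmas \ref{KernelLemma} and \ref{SchurLemma},
\[
|fu_r-\tilde u_r|\leq\frac1r\int|f-\bar f|\,\big|H(\zeta_+)-H(\zeta_-)\big|\wb\diff\bar x\lesssim\int\frac{\wb}{\sigma^2}\diff\bar x\lesssim1 .\qedhere
\]
\end{proof}

It follows that few particles travel far. Importantly, this includes the particles which carry no vorticity. For $y\in K$, let $R_T(y)$ be the largest radial coordinate of $\Phi_t(y)$ for $0\leq t\leq T$.

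\begin{lemma}\label{EscapeLemma}
If $T<T_{max}$ and $\rho>1$, then
\[
\nu\big(\{y\in K:R_T(y)>\rho\}\big)\leq\frac{C(k,K,T)}{\Psi(\rho)} .
\]
\end{lemma}

\begin{proof}
By \eqref{ImpulseIneq} and Gr\"onwall's inequality, $\int_0^T\int\tilde u_r^2\diff\nu\diff t\leq C(k,K,T)$. Along a trajectory, the derivative of $\Psi(r)$ is $fu_r\leq|\tilde u_r|+C$. Hence $R_T(y)>\rho$ implies
\[
\Psi(\rho)\leq C(1+T)+\int_0^T|\tilde u_r(\Phi_t(y),t)|\diff t .
\]
Since $\Phi_t$ preserves $\nu$, the right hand side is bounded in $L^2(K,\nu)$, and so in $L^1(K,\nu)$. The result follows from Chebyshev's inequality.
\end{proof}

We would like to delete the escaping particles from the data. Doing so changes the flow, and with it the set of escaping particles, so we look for a fixed point.

\begin{proof}[Proof of Theorem \ref{GenericThm}]
Fix $\omega^0\in\XK$, $T>0$, and $\rho>1$. Let $\chi:[0,\infty)\to[0,1]$ be continuous, with $\chi=1$ on $[0,\rho]$ and $\chi=0$ on $[2\rho,\infty)$. The set
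\[
\mathcal C=\{\vartheta\in L^\infty(K):0\leq\vartheta\leq1\}
\]
is convex, and it is compact and metrizable in the weak-$*$ topology. Given $\vartheta\in\mathcal C$, we solve the $2\rho$-truncated equation with data $\vartheta\xi^0$, extended oddly in $z$. Let $R_T^\vartheta$ be the maximal radius for the resulting flow. By Proposition \ref{TruncatedLWP}, the map $\vartheta\mapsto\chi(R_T^\vartheta)$ is continuous from $\mathcal C$ to $\mathcal C$. The Schauder--Tychonoff theorem provides $\vartheta$ with
\[
\vartheta=\chi\big(R_T^\vartheta\big).
\]

Every particle with $\vartheta>0$ stays in $\{r<2\rho\}$ up to time $T$. The truncation is therefore inactive, and $\vartheta\omega^0\in\XK$ has $T_{max}>T$. Furthermore, $\vartheta=1$ wherever $R_T^\vartheta\leq\rho$. Applying Lemma \ref{EscapeLemma} to the data $\vartheta\omega^0$, we find
\[
\|\omega^0-\vartheta\omega^0\|_{L^1}\leq\frac{C(k,K,T)}{\Psi(\rho)},
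\]
which tends to zero as $\rho\to+\infty$.

The set $\{T_{max}>T\}$ is thus dense in $\XK$, and it is open by Remark \ref{LWPRemark}(c). Since $\XK$ is complete, Baire's theorem shows that $\bigcap_{T\in\mathbb N}\{T_{max}>T\}$ is a dense $G_\delta$ set. The last claim holds because the smooth elements of $\XK$ are dense, and so they are dense in every open subset.
\end{proof}

\section{The threshold for strong solutions}\label{SectionStrong}

We begin with global regularity, for which no sign condition is needed.

\begin{proof}[Proof of Theorem \ref{StrongThm}(i)]
Here $1\leq k\leq\frac32$. By Proposition \ref{StrongLWP} it suffices to bound $\|\omega\|_{L^\infty}$, so we may assume $s<2$. Because $\omega^0$ vanishes on the axis, the Sobolev embedding in horizontal planes gives $|\omega^0|\lesssim r^{s-1}\|\omega^0(\cdot,z)\|_{H^s(\R^2)}$. Since also $\omega^0\in L^2\cap L^\infty$, it follows that $\xi^0\in L^p(\R^3)$ for $2\leq p<2s/k$. Fix $p$ with $3/k<p<2s/k$. The norms $\|\xi\|_{L^{3/k}}$ and $\|\xi\|_{L^p}$ are finite and conserved, and constants below may depend on them.

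Fix $x\in\Pi$. By Lemma \ref{KernelLemma},
\[
\frac{|u_r|}r\lesssim\sum_{\ell\in2^{\mathbb Z}}I_\ell,\qquad I_\ell=\int_{\{\bar x\in\Pi:\ \ell/2<d\leq\ell\}}\frac{\rb|\wb|}{d\sigma^3}\diff\nu(\bar x).
\]
If $\ell\leq r/2$, then $\rb\approx\sigma\approx r$ and the region has volume $O(r\ell^2)$. H\"older's inequality gives
\[
I_\ell\lesssim\min\left((\ell/r)^{1-\frac{2k}3},\ \frac\ell r\|\omega\|_{L^\infty}\right)\leq\min\left(1,\ \frac\ell r\|\omega\|_{L^\infty}\right).
\]
If $\ell>r/2$, then $\rb\lesssim\ell\lesssim\sigma$ and the region has volume $O(\ell^3)$. In this case
\[
I_\ell\lesssim\min\left(\ell^{k-\frac3p},\ 1,\ \ell^{-\frac32}\|\omega\|_{L^2}\right).
\]
Let $y(t)=e+\|\omega\|_{L^2}+\|\omega\|_{L^\infty}$. Summing over $\ell$, we get $\|u_r/r\|_{L^\infty}\lesssim\log y$. The equation then gives $y'\lesssim y\log y$, so $y$ grows at most double exponentially and the solution is global.
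\end{proof}

We turn to part (ii). The case $a=0$ is Miller's theorem \cite[Theorem 1.2]{Miller}, recalled in the introduction, and the case $0<a<\frac13$ follows from Theorem \ref{BlowupThm}. From now on, we assume $\frac32<k\leq3$.

We will prescribe nested rings at the blowup time and solve in the backwards time $\tau$. This is possible because $\omega(t)\mapsto-\omega(-t)$ is a symmetry of the equation. Fix $F\in C_c^\infty((1,2)^2)$ with $0\leq F\leq\max F=1$. The parameters $Y,\Lambda\geq2$ and $N\in\mathbb N$ will be chosen below, and we set $\delta=e^{-3Y}$. The rings are indexed by $j\geq0$, and \emph{block $n$} consists of the rings with $nN\leq j<(n+1)N$. At $\tau=0$, ring $j$ in block $n$ is the odd extension of
\[
w_j=\frac{\Lambda^n}NF\big(200^jr,\ 200^jz/\delta\big).
\]

For now we keep finitely many blocks, so that $w=\sum_jw_j$ is smooth. No estimate will depend on the number of blocks. Each $w_j/r^k$ is transported by the full flow. Let $\omega_j$ and $u_j$ be the vorticity and velocity of ring $j$. By symmetry and \eqref{BS}, $u_j(0)=0$ and
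\[
\nabla u_j(0)=\gamma_jE,\qquad E=\operatorname{diag}(1,1,-2),\qquad\gamma_j=\frac32\int\frac{r^2z}{|x|^5}w_j\geq0 .
\]
Let $S_j(\tau)=\sum_{i<j}\int_0^\tau\gamma_i$, which is nondecreasing in both $j$ and $\tau$. If ring $j$ felt only the linear strain of the larger rings, its radius, height, and amplitude would be
\[
\rho_j=200^{-j}e^{-S_j},\qquad h_j=\delta\,200^{-j}e^{2S_j},\qquad b_j=\frac{\Lambda^n}Ne^{-kS_j}.
\]
Let $\Omega_j(X)=b_j^{-1}\omega_j(\rho_jX)$. At $\tau=0$, the norm $M=\|\Omega_j\|_{C^{2,1/2}}\geq1$ depends only on $F$ and $Y$. We will propagate the bounds
\begin{equation}\label{Bootstrap}
\Pi_+\cap\supp w_j\subset\left[\tfrac12\rho_j,4\rho_j\right]\times\left[\tfrac12h_j,4h_j\right],\qquad\|\Omega_j\|_{C^{2,1/2}}\leq2M .
\end{equation}

Suppose \eqref{Bootstrap} holds. Conservation of $\int r^{1-k}w_j$ gives $\int w_j\approx b_j\rho_jh_j$, and so
\[
\gamma_j\approx b_j\frac{\rho_j^3h_j^2}{(\rho_j+h_j)^5}\leq b_j .
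\]
Here and in the next proposition, implicit constants depend only on $F$ and $k$. If $S_j\leq Y$, then $h_j\leq\rho_j$ and $\gamma_j\approx N^{-1}\Lambda^n\delta^2e^{(6-k)S_j}$. There is consequently a constant $C_1=C_1(F,k)\geq1$ such that
\begin{equation}\label{StrainBounds}
\gamma_j\leq\frac{C_1\delta^2\Lambda^n}N\quad\text{if }S_j\leq1,\qquad\gamma_j\geq\frac{\delta^2\Lambda^n}{C_1N}\quad\text{if }S_j\leq Y .
\end{equation}
We set $\Lambda=2C_1^2Y$ and $\tau_n=\Lambda^{1-n}/(2C_1\delta^2)$. Since $k>\frac32$, we can fix $Y$ so large that
\begin{equation}\label{ChoiceY}
\Lambda e^{-\frac12(k-\frac32)(Y-1)}\leq\tfrac14 .
\end{equation}

\begin{proposition}\label{RingProp}
If $N$ is large enough, the solution exists and satisfies \eqref{Bootstrap} for $0\leq\tau\leq\tau_0$. Moreover, if ring $j$ is in block $n$ and $0\leq m\leq n$, then
\begin{equation}\label{StretchBounds}
S_{nN}(\tau_n)\leq1,\qquad S_j(\tau)\geq(n-m)(Y-1)\quad\text{for }\tau_m\leq\tau\leq\tau_0 .
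\end{equation}
\end{proposition}

\begin{proof}
We assume \eqref{Bootstrap} on $[0,\tau_*]$, where $\tau_*\leq\tau_0$, and we improve it. All times below lie in this interval.

\emph{Step 1: the strain.} While $S_{nN}\leq1$, the first bound in \eqref{StrainBounds} gives $S_{nN}'<2C_1\delta^2\Lambda^{n-1}=1/\tau_n$. Hence $S_{nN}(\tau_n)\leq1$. We claim that $S_{(n+1)N}(\tau_n)\geq Y$. If not, the second bound would apply to all of block $n$ on $[0,\tau_n]$, giving $S_{(n+1)N}(\tau_n)\geq\delta^2\Lambda^n\tau_n/C_1=Y$, a contradiction.

Thus by time $\tau_n$, block $n$ contributes at least $Y-1$ to $S_j$ for every ring $j$ in a later block. Summing over blocks proves \eqref{StretchBounds}. Together with \eqref{ChoiceY}, this yields
\begin{equation}\label{Eta}
\int_0^{\tau_*}b_j\diff\tau\leq\frac{\Lambda^n}N\left(\tau_n+\sum_{m=1}^n\tau_{m-1}e^{-k(n-m)(Y-1)}\right)\leq\frac{2\Lambda\tau_0}N=:\eta .
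\end{equation}

\emph{Step 2: the rest of the velocity.} Let $\ell_j=(\rho_j^2+h_j^2)^{1/2}$, so that ring $j$ lies in the shell $\Sigma_j=\{\ell_j/2\leq|X|\leq4\ell_j\}$. By \eqref{Eta}, $0\leq S_{j+1}-S_j\lesssim\eta$. For large $N$, we therefore have $\ell_{j+1}\leq\ell_j/100$.

Where $|X|\leq\ell_i/4$ or $|X|\geq8\ell_i$, the field $u_i$ is harmonic, and the last claim of Lemma \ref{KernelLemma} gives
\[
|u_i(X)|\lesssim\frac{\gamma_i\ell_i^5}{(|X|+\ell_i)^4}.
\]
We use this directly for $i>j$, and together with Taylor's theorem at the origin for $i<j$. The result is that for $i\neq j$,
\[
\big|u_i(X)-\mathbf 1_{i<j}\gamma_iEX\big|\lesssim100^{-|i-j|}\gamma_i\ell_j\qquad\text{when }\ell_j/4\leq|X|\leq8\ell_j .
\]
Harmonicity gives the corresponding bounds on derivatives in $\Sigma_j$.

For the ring itself, Schauder's estimate gives $\|(\nabla u_j)(\rho_j\,\cdot)\|_{C^{2,1/2}}\lesssim Mb_j$. The constant is independent of the height of the ring, because $\Omega_j$ is supported in the cylinder $\{r\leq4\}$, along which $|X|^{-3}$ is integrable at infinity. Let $V_j(X)=\rho_j^{-1}u(\rho_jX)-S_j'EX$. Since $\rho_j\leq\ell_j$, we have shown that
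\begin{equation}\label{ErrorField}
\|\nabla V_j\|_{C^{2,1/2}(\Sigma_j/\rho_j)}\lesssim e_j:=Mb_j+\sum_{i\neq j}100^{-|i-j|}\gamma_i,\qquad\int_0^{\tau_*}e_j\diff\tau\lesssim M\eta .
\end{equation}

\emph{Step 3: closing the estimates.} The radial component of $V_j$ vanishes on the axis, and the vertical component vanishes on the plane $z=0$. Integrating \eqref{ErrorField} along circular arcs in the shell, we see that these components are $O(e_jr)$ and $O(e_j|z|)$, respectively. Along each trajectory in the upper half of ring $j$, it follows that $\log(r/\rho_j)$ and $\log(z/h_j)$ change by $O(M\eta)$.

Next, the backwards equation $\partial_\tau\omega_j-(u\cdot\nabla)\omega_j=-k(\omega_j\cdot\nabla)u$ becomes
\[
\partial_\tau\Omega_j+3S_j'X_3\partial_3\Omega_j-(V_j\cdot\nabla)\Omega_j=-k(\Omega_j\cdot\nabla)V_j .
\]
Because $S_j'\geq0$, the linear drift only moves trajectories apart, and differentiating it only produces damping. Estimating derivatives and difference quotients along trajectories in the support, we obtain
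\[
\|\Omega_j(\tau)\|_{C^{2,1/2}}\leq M\exp\left(C\int_0^\tau e_j\right)\leq Me^{CM\eta}.
\]
For large $N$, the product $M\eta$ is small, and both bounds in \eqref{Bootstrap} are strictly improved. These bounds control $\|\omega\|_{L^\infty}$, so by Proposition \ref{StrongLWP} and continuity they hold up to $\tau_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{StrongThm}(ii)]
Fix $N$ as in Proposition \ref{RingProp}. Choose $s_1\in(\frac32,2)$ so close to $\frac32$ that
\[
k-s_1\geq\tfrac12\left(k-\tfrac32\right),\qquad200^{N(s_1-\frac32)}\leq2 .
\]
By \eqref{Bootstrap} and interpolation between $L^2$ and $H^2$, a ring $j$ in block $n$ satisfies
\[
\|\omega_j\|_{H^{s_1}}\lesssim Mb_j\rho_j^{-s_1}(\rho_j^2h_j)^{\frac12}\leq\frac{M\Lambda^n}Ne^{-(k-s_1)S_j}\,200^{j(s_1-\frac32)} .
\]
By \eqref{ChoiceY} and \eqref{StretchBounds}, the $H^{s_1}$ norm of block $n$ is therefore at most $C_m2^{-n}$ on $[\tau_m,\tau_0]$, where $C_m$ is independent of $n$ and of the number of blocks.

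Now let the number of blocks tend to infinity. On each interval $[\tau_m,\tau_0]$, the solutions are bounded in $H^{s_1}$, their time derivatives are bounded in $H^{s_1-1}$, and their supports lie in a fixed ball. Fix $s\in(\frac32,s_1)$. A subsequence converges in $C([\tau_m,\tau_0];H^s_*)$ for every $m$, and the limit is a compactly supported, anti-parallel solution on $0<\tau\leq\tau_0$.

Since $w_{nN}/r^k$ is transported, \eqref{Bootstrap} gives $\|w_{nN}\|_{L^\infty}\approx b_{nN}$. As $S_{nN}(\tau_n)\leq1$ and the convergence is uniform, the limit satisfies
\[
\|\omega(\tau_n)\|_{L^\infty}\gtrsim\frac{\Lambda^n}N\longrightarrow+\infty .
\]
In the forward time $t=\tau_0-\tau$, this is a strong solution with data in $H^s_*$ which blows up at $t=\tau_0$.
\end{proof}

\end{document}
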